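\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,amstext}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Ocal{\mathcal{O}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\wt{\widetilde}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Id{\mathrm{Id}}
\newcommand\ff{\mathbf{f}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\bf\LARGE The Oka principle for proper holomorphic immersions into Stein manifolds with the density property}
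\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.8cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Let $X$ be a Stein manifold with the density property or the volume density property, and let $S$ be a Stein manifold of smaller dimension. We prove that a continuous map $f\colon S\to X$ is homotopic to a proper holomorphic immersion if and only if $TS$ is isomorphic to a topological complex subbundle of $f^*TX$. This condition always holds when $\dim X\ge\left[\frac32\dim S\right]$, and the bound is sharp.

\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Stein manifold, density property, proper holomorphic immersion, Oka principle

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32E10, 32E30, 32H02, 32H35, 32M17, 32Q56}
\end{quote}

\section{Introduction}\label{sec:intro}

Following Varolin \cite{Varolin}, one says that a complex manifold $X$ has the {\em density property} if every holomorphic vector field on $X$ is a locally uniform limit of Lie combinations of complete holomorphic vector fields. The {\em volume density property} is the analogue for vector fields that preserve a holomorphic volume form $\omega$. We shall only use its weaker version, in which approximability is required for the fields $V$ such that $\iota_V\omega$ is exact. Examples and applications can be found in \cite{KK} and \cite[Chap.\ 4]{Fbook}.

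The starting point of this paper is the following theorem. Its first part is due to Andrist, Forstneri\v c, Ritter and Wold \cite{AFRW}, and its second part to Forstneri\v c \cite{F19}. The case of curves was settled earlier by Andrist and Wold \cite{AW}.

\begin{theorem}\label{th:known}
Let $S$ and $X$ be Stein manifolds of dimensions $d$ and $n$, where $X$ has the (volume) density property. Every homotopy class of maps $S\to X$ contains a proper holomorphic embedding if $n>2d$, and a proper holomorphic immersion with simple double points if $n=2d$.
\end{theorem}

It was asked in \cite{F19} whether these dimensions can be lowered. We answer the question for immersions by showing that, in every positive codimension, the only obstruction is the topological one.

A {\em formal immersion} $S\to X$ is a pair $\ff=(f,\vartheta)$, where $f\colon S\to X$ is continuous and $\vartheta\colon TS\to f^*TX$ is a continuous, fibrewise injective, $\C$-linear bundle map. A holomorphic immersion $f$ gives the formal immersion $jf=(f,df)$. We call $\ff$ {\em holomorphic} on an open set if it has this form there. An immersion $f$ has {\em normal crossings} if, for any distinct points $p_1,\ldots,p_k$ with the same image, the annihilators of the spaces $df(T_{p_i}S)$ are linearly independent. For $n=2d$ this means simple double points, and for $n>2d$ it means injectivity.

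\begin{theorem}\label{th:main}
Let $X$ be a Stein manifold with the density property or the volume density property, and let $S$ be a Stein manifold with $1\le\dim S<\dim X$. Every formal immersion $\ff=(f,\vartheta)$ of $S$ into $X$ is homotopic, through formal immersions, to $jF$ for a proper holomorphic immersion $F\colon S\to X$ with normal crossings.

If $\ff$ is holomorphic near a compact $\Ocal(S)$-convex set $K$, then $F$ can be chosen arbitrarily close to $f$ on $K$. If in addition $L\subset X\setminus f(K)$ is a compact $\Ocal(X)$-convex set, then $F$ can also be chosen to omit $L$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $S$ and $X$ be as in Theorem \ref{th:main}, with $d=\dim S<\dim X=n$.
\begin{itemize}
\item[\rm(a)] A continuous map $f\colon S\to X$ is homotopic to a proper holomorphic immersion if and only if $TS$ is isomorphic to a topological complex subbundle of $f^*TX$.
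\item[\rm(b)] If $n\ge\left[\frac{3d}{2}\right]$, then every continuous map $S\to X$ is homotopic to a proper holomorphic immersion with normal crossings.
\end{itemize}
\end{corollary}

Both restrictions on the dimension are necessary. Forster \cite{Forster} found Stein manifolds of every dimension $d\ge2$ that do not immerse into $\C^{[3d/2]-1}$, and a proper immersion between manifolds of equal dimension is a covering map. By (a), a parallelizable Stein $d$-fold immerses properly as a hypersurface into every Stein $(d+1)$-fold with the (volume) density property.

We now compare this with earlier work. For $X=\C^n$, proper immersions with $n=2d$ were constructed by Bishop \cite{Bishop} and Narasimhan \cite{Nar60}, and with $n=\left[\frac{3d+1}{2}\right]$ by Eliashberg and Gromov \cite{EG} and Sch\"urmann \cite{Sch}. For odd $d\ge3$, Corollary \ref{cor:main} lowers the latter number by one. The h-principle for immersions into $\C^n$, $n>d$, without properness is due to Eliashberg and Gromov; see \cite[Sect.\ 2.1.5]{Gromov}. These proofs treat the components of the map one at a time, which is impossible for a general $X$. Proper maps avoiding a given convex set were studied by Forstneri\v c and Ritter \cite{FRitter}. Kusakabe \cite{Kusakabe} proved that complements of compact holomorphically convex sets in Stein manifolds with the density property are Oka. The recent preprint \cite{Equi} concerns equidimensional immersions of parallelizable Stein manifolds. Our auxiliary Proposition \ref{prop:etale} contains the Runge theorem for locally biholomorphic maps to $\C^m$ on convex sets, which is the central issue in that problem, and we claim no priority for this case. We have not had access to the proofs in \cite{Equi} and do not use its results.

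Theorem \ref{th:main} does not lower the embedding dimension in Theorem \ref{th:known}. Nor do we prove a version with parameters, or with interpolation on subvarieties.

The proof alternates between enlarging the domain of an immersion and pushing the image of its boundary towards infinity. Sect.\ \ref{sec:prelim} contains preliminaries. In Sect.\ \ref{sec:extension} we extend immersions while avoiding a given compact set. As in \cite{AFRW,F19}, this rests on the Anders\'en--Lempert theorem and on Forstneri\v c's splitting lemma \cite{F03}. The new point is that the map need not be injective on the attaching set of a bump. The subdivision used for this is related to one of Alarc\'on and Forstneri\v c \cite{AF}.

The boundary is pushed in Sect.\ \ref{sec:mainlemma}. The scheme of moving small pieces of it in complex tangential directions comes from the work of Stens\o nes \cite{Stensones}, Hakim \cite{Hakim}, Dor \cite{Dor}, and Drinovec Drnov\v sek and Forstneri\v c \cite{DDF}. Our main lemma, Lemma \ref{lem:main}, carries it out for immersions in any positive codimension. It combines a modification in the spirit of Eliashberg and Gromov with shift-like automorphisms \cite{BP} and with a variant of Bishop's argument for special analytic polyhedra \cite{Bishop}. Theorem \ref{th:main} is proved in Sect.\ \ref{sec:proof}, where families of automorphisms are used to get past the critical points of an exhaustion function of $X$.

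\begin{remark}\label{rem:obstruction}
For $n\ge2d$, the condition $f(S\setminus\mathring K)\subset X\setminus L$ can be passed on to $F$ even when $f(K)$ meets $L$ (see \cite{AFRW,F19}). This fails in low codimension. Let $L$ be the unit sphere of $\R^3\subset\C^3$, which is polynomially convex. Let $K\subset\C^2$ be a small closed ball about the origin, and set $f(z_1,z_2)=(z_1,\sqrt{-1}\,z_1,1+z_2)$ near $K$. Then $f(K)$ meets $L$ transversely in one point, and $jf$ extends to a formal immersion of $\C^2$ that omits $L$ outside $K$. A proper map $F\colon\C^2\to\C^3$ has intersection number zero with $L$. Hence $F(\C^2\setminus K)$ meets $L$ whenever $F$ is close to $f$ on $K$. For this reason a homotopy condition must be carried through the induction in Sect.\ \ref{sec:proof}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ and $X$ are connected Stein manifolds of dimensions $d<n$, and $X$ is embedded as a closed submanifold of some $\C^N$. We write $\mathring K$ and $bK$ for the interior and the boundary of a set $K$, and ``near $K$'' for ``on an open neighborhood of $K$''. The symbol $\|\cdot\|$ denotes the maximum norm. Locally biholomorphic maps are called {\em \'etale}.

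We use two standard facts about a compact $\Ocal(S)$-convex set $K$. Its relatively open and closed subsets are $\Ocal(S)$-convex. So is $K\cap\{v\le1\}$, for any continuous plurisubharmonic function $v$ near $K$.

Formal immersions are sections of a smooth fibre bundle over $S$, and the total space of this bundle fibres over $S\times X$. Consequently every homotopy of $f$ lifts to a homotopy of $\ff=(f,\vartheta)$. A homotopy given near a compact set extends to $S$ by a cut-off in the time variable. We call a homotopy $\ff_t$ {\em small} on a set if the paths $t\mapsto\ff_t(p)$ have uniformly small diameter there, in a fixed metric on the total space. The underlying map of $\ff_t$ is denoted $f_t$.

For holomorphic maps $\gamma_k$, the statement that $\gamma_k\to\Id$ on an open set $U$ means that each compact subset of $U$ lies in the domain of $\gamma_k$ for large $k$, and that the convergence is uniform on it. Identities between such sequences are likewise understood on each compact subset for large $k$. Compositions and inverses of such sequences again tend to $\Id$.

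We shall use the following three theorems. The first is the Anders\'en--Lempert theorem \cite{AL,FRosay}; see \cite[Sect.\ 4.10]{Fbook} and \cite{KK}.

\begin{theorem}\label{th:AL}
Let $\varphi_t$, $t\in[0,1]$, be a smooth isotopy of injective holomorphic maps from a neighborhood of a compact set $M\subset X$ to $X$. Assume that $\varphi_0=\Id$ and that every $\varphi_t(M)$ is $\Ocal(X)$-convex. If $X$ has the density property, then $\varphi_1$ is a uniform limit near $M$ of automorphisms of $X$. The same holds if $X$ has the volume density property and the generating vector fields $V_t$ of the isotopy have $\iota_{V_t}\omega$ exact.
\end{theorem}

A {\em Cartan pair} in a complex manifold is a pair of compact sets $A,B$ such that $A\cup B$ has a basis of Stein neighborhoods and $\overline{A\setminus B}\cap\overline{B\setminus A}=\varnothing$. By Siu's theorem on Stein neighborhoods, a Cartan pair in a locally closed complex submanifold is also one in the ambient manifold.

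\begin{theorem}[{\cite[Theorem 4.1]{F03}}]\label{th:split}
If $(A,B)$ is a Cartan pair and $\gamma_k\to\Id$ near $A\cap B$, then there are holomorphic maps $\alpha_k\to\Id$ near $A$ and $\beta_k\to\Id$ near $B$ with $\alpha_k=\gamma_k\circ\beta_k$ near $A\cap B$. The neighborhoods do not depend on $k$.
\end{theorem}

Let $\sigma$ be a strongly plurisubharmonic Morse exhaustion function on $X$, and take its gradient in the K\"ahler metric with potential $\sigma$. Denote by $\Lambda$ the union of all stable manifolds of the gradient flow; each of them has real dimension at most $n$. For a regular value $c$, let $\Lambda_c$ be the union of the stable manifolds of the critical points in $\{\sigma<c\}$. This set is compact, and the flow gives a strong deformation retraction
\begin{equation}\label{eq:retraction}
r_c\colon X\setminus\Lambda_c\longrightarrow\{\sigma\ge c\}.
\end{equation}
The deformation does not decrease $\sigma$, and it preserves $X\setminus\Lambda$.

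The next result is the theorem of Cieliebak and Eliashberg on surrounding the skeleton \cite[Sect.\ 8.5, Theorem 8.23]{CE}. Their function has strongly pseudoconvex level sets, and we have composed it with a convex increasing function.

\begin{theorem}\label{th:CE}
Let $a<c$ be regular values of $\sigma$, and let $U\subset\{\sigma<c\}$ be a neighborhood of $Z=\{\sigma\le a\}\cup\Lambda_c$. There are a smooth strongly plurisubharmonic exhaustion function $\tau$ on $X$ and a number $b$ such that $Z\subset\{\tau<b\}$, $\{\tau\le b\}\subset U$, $\tau$ has no critical points in $\{\tau\ge b,\ \sigma\le c\}$, and on $\{\sigma\ge c\}$ it is a function of $\sigma$ with positive derivative.
\end{theorem}

We also need three lemmas. The first is classical.

\begin{lemma}\label{lem:projection}
Let $W$ be a complex manifold of dimension $d\le m$, and let $\varphi\colon W\to\C^l$ be a holomorphic map with discrete fibres. The linear maps $A\colon\C^l\to\C^m$ for which $A\circ\varphi$ has discrete fibres are dense.
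\end{lemma}

\begin{proof}
This is clear if $l\le m$. By induction it suffices to show, for $l>d$, that $\varphi$ followed by the projection along almost any vector $v$ has discrete fibres. The set $\varphi(W)$ is covered by countably many locally closed submanifolds $M$ of dimension at most $d$. If $v$ is a bad direction, then one of them contains a germ of a line parallel to $v$. For a fixed $M$, the pairs $(y,v)$ such that the germ of $y+\C v$ at $y$ lies in $M$ form an analytic set. If its projection to the $v$-space had positive measure, it would admit a local holomorphic section $v\mapsto(y(v),v)$. Then $v\mapsto y(v)+tv$ would map into $M$ for all small $t$. This is impossible, since the Jacobian $\det(dy+tI)$ is nonzero for most $t$.
\end{proof}

\begin{lemma}\label{lem:admissible}
Let $W$ be a Stein manifold, $\psi\colon W\to\C^m$ a holomorphic map with discrete fibres, and $M\subset W$ a compact $\Ocal(W)$-convex set. Every locally constant function near $M$ is a uniform limit near $M$ of functions $h\in\Ocal(W)$ such that $dh$ vanishes on $\ker d\psi$ at every point.
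\end{lemma}

\begin{proof}
Let $\mathcal A\subset\Ocal_W$ be the sheaf of germs $h$ with $dh\in\sum_j\Ocal_W\,d\psi_j$. Its stalks are local rings. Every point of $W$ has a neighborhood $U$ such that $\psi\colon U\to P$ is a finite map to a polydisc. The sheaf $\psi_*\mathcal A$ is the kernel of the $\Ocal_P$-linear map $d\colon\psi_*\Ocal_U\to\psi_*\Omega^1_{U/P}$, so it is a coherent $\Ocal_P$-algebra. Its stalk at $y$ is the direct sum of the local rings $\mathcal A_p$ with $p\in\psi^{-1}(y)$. Hence the finite map from $U$ to the analytic spectrum of $\psi_*\mathcal A$ is bijective. It follows that $W^\flat=(W,\mathcal A)$ is a reduced complex space whose normalization is the identity map $W\to W^\flat$. By Narasimhan's theorem \cite{Nar62}, a reduced complex space with Stein normalization is Stein. Thus $W^\flat$ is Stein.

We claim that $M$ is $\Ocal(W^\flat)$-convex. Given $p_0\notin M$, choose $g\in\Ocal(W)$ with $|g|\le1$ on $M$ and $|g(p_0)|>1$. The open set
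\[
\{(p,w)\in W^\flat\times\C: |w|<1,\ |wg(p)|<1\}
\]
is Stein by the same theorem. It therefore carries a holomorphic function $\sum_ka_k(p)w^k$, with $a_k\in\Ocal(W^\flat)$, which is unbounded on the fibre over $p_0$. For every $r<1$ the Cauchy estimates give $\sup_M|a_k|=O(r^{-k})$. If $p_0$ were in the hull of $M$, the series at $p_0$ would converge for $|w|<1$, a contradiction.

The claim applies also to small $\Ocal(W)$-convex neighborhoods of $M$. The Oka--Weil theorem on $W^\flat$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:move}
Assume that $X$ has the (volume) density property. Let $L'\subset X$ be a compact $\Ocal(X)$-convex set and $L$ a compact subset of its interior. Let $P$ be a compact metric space and $e_t\colon P\to X\setminus L'$, $t\in[0,1]$, a homotopy. Then there is a continuous family $\alpha_{p,t}\in\Aut(X)$ with
\[
\alpha_{p,0}=\Id,\qquad \alpha_{p,t}(e_0(p))=e_t(p),\qquad \alpha_{p,t}^{-1}(L)\subset L'.
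\]
\end{lemma}

\begin{proof}
Complete holomorphic vector fields span every tangent space of $X$ (see \cite{KK}). Composing the flows of finitely many of them, we can assign continuously to nearby points $y,y'$ of a given compact set an automorphism that takes $y$ to $y'$ and is the identity when $y=y'$. It therefore suffices to find a family with $\alpha_{p,0}=\Id$ which satisfies the second condition approximately and is close to the identity on a fixed neighborhood of $L$. In particular, we may assume that $\partial_te_t(p)$ exists and is continuous.

Let $\mathfrak g$ be the Lie algebra generated by the complete fields, and let $\delta>0$. For $y\notin L'$, consider fields that vanish near $L'$ and are constant in a chart near $y$. In the volume case we take a volume preserving chart, so that their contractions with $\omega$ are exact. The set $L'\cup\{y\}$ is $\Ocal(X)$-convex. By the Oka--Weil theorem, applied in the volume case to the primitives, such fields are limits of elements of $\mathfrak g$. So $\mathfrak g$ contains $n$ fields which are smaller than $\delta$ on $L'$ and almost orthonormal near $y$.

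A partition of unity on $P\times[0,1]$ now gives a finite sum $V_{p,t}=\sum_ia_i(p,t)V_i$, with $V_i\in\mathfrak g$ and continuous coefficients, such that
\[
V_{p,t}(e_t(p))=\partial_te_t(p),\qquad \sup_{L'}|V_{p,t}|=O(\delta).
\]
The flow of this time-dependent field carries $e_0(p)$ along the given path and stays close to the identity near $L$. The Euler, sum and commutator formulas \cite[Sect.\ 4.8]{Fbook} approximate it on these sets, uniformly in $(p,t)$, by compositions of flows of complete fields. These compositions depend continuously on $(p,t)$ and equal the identity at $t=0$.
\end{proof}

\section{Extension of immersions}\label{sec:extension}

In this section $Y$ denotes a complex manifold {\em which need not be Hausdorff}. For sequences of \'etale maps to $Y$ we write $G_k\sim F_k$ on $U$ if $G_k=F_k\circ\gamma_k$ with $\gamma_k\to\Id$ on $U$. This relation is preserved when both sequences are precomposed with a fixed \'etale map. If $F_k=F$ for all $k$, we say that $F$ is the {\em limit} of $G_k$ on $U$.

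\begin{lemma}\label{lem:glue}
Let $V_1,\ldots,V_s$ be open sets covering a compact convex set $B\subset\C^m$, and let $\Omega$ be an open set containing $V_a\cap V_b$ for all $a\ne b$. Let $F_k\colon\Omega\to Y$ and $G_{k,a}\colon V_a\to Y$ be \'etale maps with $G_{k,a}\sim F_k$ on $V_a\cap\Omega$. Then there are a neighborhood $U$ of $B$ and, for large $k$, \'etale maps $G_k\colon U\to Y$ with $G_k\sim F_k$ on $U\cap\Omega$.
\end{lemma}

\begin{proof}
We suppress the index $k$ and write $G_a=F\circ\gamma_a$. Call a compact convex subset of $B$ {\em good} if it has a neighborhood $U\subset\bigcup_aV_a$ and maps $\beta_a\to\Id$ on $U\cap V_a$ such that $\gamma_a\circ\beta_a=\gamma_b\circ\beta_b$ on $U\cap V_a\cap V_b$ for $a\ne b$. A subset of some $V_c$ is good: take $\beta_c=\Id$ and $\beta_a=\gamma_a^{-1}\circ\gamma_c$.

Suppose that a real hyperplane cuts a convex set into two good halves, with solutions $\beta'_a$ and $\beta''_a$. Enlarging the halves slightly across the hyperplane, we obtain a Cartan pair. Near its intersection the map $\gamma=(\beta_a')^{-1}\circ\beta_a''$ is independent of $a$ and tends to $\Id$. Theorem \ref{th:split} gives $\alpha'=\gamma\circ\alpha''$. Hence the maps $\beta'_a\circ\alpha'$ and $\beta''_a\circ\alpha''$ fit together, and the whole set is good.

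Repeated bisection shows that $B$ is good. The maps $G_a\circ\beta_a$ then agree on overlaps and define $G$.
\end{proof}

\begin{proposition}\label{prop:etale}
Let $C\subset B$ be compact convex sets in $\C^m$, and let $\epsilon>0$.
\begin{itemize}
\item[$(\mathrm A_m)$] Assume that $Y$ is covered by open subsets biholomorphic to $\C^m$. For every \'etale map $F$ from a neighborhood of $C$ to $Y$ there is an \'etale map $G$ from a neighborhood of $B$ to $Y$ such that $G=F\circ\gamma$ near $C$, where $|\gamma-\Id|<\epsilon$ on $C$.
\item[$(\mathrm B_m)$] Let $U_1,\ldots,U_s$ be open sets covering $C$. There are an \'etale map $h$ from a neighborhood of $B$ to $\C^m$ with $|h-\Id|<\epsilon$ on $C$, open sets $V_1,\ldots,V_s$ covering $B$, and an open set $\Omega$ containing $C$ and all $V_a\cap V_b$ with $a\ne b$, such that $h(V_a\cap\Omega)\subset U_a$ for every $a$.
\end{itemize}
\end{proposition}

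\begin{proof}
We first show that $(\mathrm A_m)$ implies $(\mathrm B_m)$. Take copies $Y_1,\ldots,Y_s$ of $\C^m$, and glue $Y_a$ to $Y_b$ by the identity along $U_a\cap U_b$. The result is a manifold $Y$, in general not Hausdorff, with an \'etale projection $\pi\colon Y\to\C^m$. It contains $U=\bigcup_aU_a$ as an open subset, and $U\cap Y_a=U_a$. Apply $(\mathrm A_m)$ to the inclusion $U\to Y$, and put $h=\pi\circ G$, $V_a=G^{-1}(Y_a)$ and $\Omega=G^{-1}(U)$.

Since $(\mathrm B_0)$ is trivial, it remains to deduce $(\mathrm A_m)$ from $(\mathrm B_{m-1})$. Observe that
\begin{equation}\label{eq:local}
\text{near each point, $F$ is a limit of \'etale maps $\C^m\to Y$.}
\end{equation}
Indeed, $F$ maps a small ball biholomorphically onto a convex domain in a copy of $\C^m$. For $m>1$ such a map is a limit of automorphisms \cite{AL}. For $m=1$ one approximates the logarithm of its derivative by polynomials.

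Finitely many cuts by half-spaces lead from $B$ to a set that contains $C$ and lies in the domain of $F$ (compare \cite[Sect.\ 2]{F19}). We may therefore assume that $C=B\cap\{\Re z_1\le0\}$ and $C\ne B$. Write $z=(z_1,z')$. Let $\Delta$ be the projection of $B$ to the $z_1$-plane, and let $I=\Delta\cap\{\Re z_1=0\}$. After subtracting an affine function of $z_1$ from $z'$, we have $I\times\{0\}\subset B$.

\smallskip
{\em Step 1: Extension in the variables $z'$.}
Fix $t\in I$, and choose a compact convex neighborhood $C'\subset\C^{m-1}$ of the slice of $B$ over $t$ such that $F$ is defined near $\{t\}\times C'$. By \eqref{eq:local} there are a closed disc $\overline D$ about $t$ and a finite open cover $\{U_a\}$ of $C'$ with the following property: on the product of a neighborhood of $\overline D$ with $U_a$, the map $F$ is a limit of \'etale maps $G_{k,a}\colon\C^m\to Y$.

Given a closed ball $B'\supset C'$, let $h$ be furnished by $(\mathrm B_{m-1})$ for $C'\subset B'$. Lemma \ref{lem:glue} glues the maps $G_{k,a}\circ(\Id\times h)$ into \'etale maps near $\overline D\times B'$ whose limit near $\overline D\times C'$ is $F\circ(\Id\times h)$. Letting $h$ tend to the identity on $C'$, we see that $F$ is a limit on $D\times\mathring C'$ of \'etale maps $D\times B'\to Y$. The disc $D$ does not depend on $B'$.

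By compactness of $I$ there is a number $\epsilon_0>0$ with the following property. For each $t\in I$, let $D_t$ be the disc of radius $\epsilon_0$ about $t$. Then there is an open convex set $O_t\subset\C^{m-1}$, containing all slices of $B$ over $D_t$, such that
\begin{itemize}
\item[(i)] on $D_t\times O_t$, $F$ is a limit of \'etale maps $D_t\times B'\to Y$, for any large ball $B'$;
\item[(ii)] on $D_t\times\{|z'|<\epsilon_0\}$, $F$ is a limit of \'etale maps $\C^m\to Y$.
\end{itemize}

\smallskip
{\em Step 2: Extension in the variable $z_1$.}
Choose points $t_1,\ldots,t_q\in I$, in increasing order of their imaginary parts, and a number $0<\eta<\epsilon_0/10$, such that every point of $\Delta\cap\{|\Re z_1|\le2\eta\}$ is within $\epsilon_0/4$ of some $t_j$. Consecutive points $t_j$ are then at most $\epsilon_0/2$ apart. Let $P$ be a large closed square, with sides parallel to the axes, that contains $\Delta$ in its interior. Put $P_a=P\cap\{\Re z_1\le a\}$.

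There is an entire function $h_1$ without critical points which is as close as we like to the identity on $P_{2\eta}$ and satisfies $|h_1-t_j|<\epsilon_0/2$ on each segment $P\cap(t_j+\R_+)$. To obtain it, take a primitive of $e^w$. Here $w$ is a polynomial which approximates, by Mergelyan's theorem, a real function that vanishes on $P_{2\eta}$ and quickly becomes very negative along the rest of the segments. The inequality $|h_1-t_j|<\epsilon_0/2$ persists on thin horizontal rectangles
\[
T_j=P\cap\{\Re z_1\ge0,\ |\Im(z_1-t_j)|\le\kappa\}.
\]

We divide $P$ into closed pieces of three kinds:
\begin{itemize}
\item the rectangle $P_0$;
\item for $1\le j\le q$, the union $N_j$ of $T_j$ with the set of points of $P_{2\eta}\cap\{\Re z_1\ge0\}$ for which $t_j$ is a nearest point among $t_1,\ldots,t_q$;
\item the closures $W_0,\ldots,W_q$ of the components of $P\setminus(P_{2\eta}\cup\bigcup_jT_j)$, numbered upwards.
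\end{itemize}
Let $\Gamma$ be the union of $P_0$ and all intersections of two different pieces. The set $\Gamma\cup P_\eta$ has connected complement, because every $N_j$ and every $W_i$ opens to the right. By Mergelyan's theorem we can approximate on it, by a polynomial $s$, a continuous function with values in $(-\infty,0]$ that vanishes on $P_\eta$ and equals a very negative constant on the arcs $W_i\cap\Gamma$. The map
\[
h(z)=\bigl(h_1(z_1),\,e^{s(z_1)}z'\bigr)
\]
is \'etale on $\C^m$ and close to the identity near $C$. Each $O_t$ is convex and contains $0$. Hence the following hold for $z\in B$, provided that the approximations are close enough:
\begin{itemize}
\item if $z_1\in N_j$, then $h_1(z_1)\in D_{t_j}$;
\item if $z_1\in N_j\cap\Gamma$, then $h(z)\in D_{t_j}\times O_{t_j}$;
\item if $z_1\in W_i\cap\Gamma$, then $h(z)\in D_{t_j}\times\{|z'|<\epsilon_0\}$ for $j=\max\{i,1\}$.
\end{itemize}

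Cover $B$ by small neighborhoods of its parts over the pieces, and let $\Omega$ be a small neighborhood of its part over $\Gamma$ which contains the overlaps. Over $P_0$ use the map $F\circ h$. Over $N_j$ use the maps from (i), with $B'$ large, precomposed with $h$. Over $W_i$ use the maps from (ii), precomposed with $h$. Each of these sequences has the limit $F\circ h$ on the relevant part of $\Omega$. Lemma \ref{lem:glue} gives \'etale maps near $B$ whose limit near $C$ is $F\circ h$. This proves $(\mathrm A_m)$.
\end{proof}

From now until the end of the section, $X$ has the density property or the volume density property, and $L\subset X$ is a compact $\Ocal(X)$-convex set.

\begin{lemma}\label{lem:bump}
Let $(A,B)$ be a Cartan pair in $S$ such that $A$ has a basis of Stein neighborhoods, and such that $B$ and $C=A\cap B$ are convex in a holomorphic chart near $B$. Let $f$ be a holomorphic immersion near $A$ with $f(C)\subset X\setminus L$. Then $f$ is a uniform limit near $A$ of holomorphic immersions $\tilde f$, defined near $A\cup B$, with $\tilde f(B)\subset X\setminus L$.
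\end{lemma}

\begin{proof}
Put $l=n-d\ge1$. Let $E$ be the normal bundle of $f$ near $A$, and extend $f$ to an \'etale map $F$ from a neighborhood of the zero section of $E$ to $X$. Trivialize $E$ near $C$ by the Oka--Grauert principle. This gives coordinates $(z,w)\in\C^d\times\C^l$, and it extends $E$ to a bundle near $A\cup B$ which is a product near $B$. In the volume case we choose the trivialization so that $F^*\omega=a\,dz\wedge dw$ with $a(z,0)=1$. For a sequence of positive numbers $\delta_k\to0$ we write $F_k(e)=F(\delta_ke)$.

\smallskip
{\em Claim.} Every $z_0\in\C^d$ near $C$ has a neighborhood $U$ with the following property. For every large ball $B'\subset\C^d$ there are \'etale maps $G_k\colon B'\times\D^l\to X\setminus L$, defined for large $k$, with $G_k\sim F_k$ on $U\times\D^l$.

\smallskip
We may assume that $z_0=0$. In the density case put $F^0=F$. In the volume case define $F^0$ by $F=F^0\circ\kappa$, where $\kappa$ replaces the last coordinate $w_l$ by $\int_0^{w_l}a\,dw_l$. Then $(F^0)^*\omega=dz\wedge dw$ and $\kappa(z,w)=(z,w+O(|w|^2))$. In both cases $F^0(z,\delta_kw)\sim F_k$.

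Choose small polydiscs $U\subset\C^d$ and $V\subset\C^l$ about the origin such that $F^0$ is injective near $\overline U\times\overline V$ and omits $L$ there. If they are small enough, then $L\cup F^0(Q)$ is $\Ocal(X)$-convex for every compact convex set $Q\subset\overline U\times\overline V$. The linear maps $\lambda_t(z,w)=(e^{-lt}z,e^{dt}w)$ preserve volume. Choose $T>0$, and then $\delta>0$, such that $\lambda_T(B'\times\delta\D^l)\Subset U\times V$.

Apply Theorem \ref{th:AL} to the isotopy which is the identity near $L$ and equals $F^0\circ\lambda_t\circ(F^0)^{-1}$, $0\le t\le T$, near $F^0(\overline U\times\delta\overline\D{}^l)$. The exactness condition holds because the second set is contractible. We obtain automorphisms $\Psi_i$ converging to the final map of the isotopy. The maps $\Psi_i^{-1}\circ F^0\circ\lambda_T$ are \'etale on $B'\times\delta\D^l$, omit $L$ for large $i$, and converge to $F^0$ on $U\times\delta\D^l$. Substituting $\delta_kw$ for $w$, and letting $i=i(k)$ grow fast enough, proves the claim.

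\smallskip
Enlarge $C$ and $B$ slightly to convex sets $C^+\subset B^+$. Cover $C^+$ by finitely many sets $U_a$ as in the claim, and let $h$ be given by $(\mathrm B_d)$. Take a ball $B'$ containing $h(B^+)$ in its interior, with the corresponding maps $G_{k,a}$. Lemma \ref{lem:glue} glues the maps $G_{k,a}\circ(h\times\Id)$ into \'etale maps to $X\setminus L$, defined near $B^+\times\frac12\overline\D{}^l$, which are $\sim F_k\circ(h\times\Id)$ near $C^+\times\frac12\overline\D{}^l$.

We now let $h$ tend to the identity and pass to a diagonal sequence. This gives a new sequence $\delta_k\to0$ and \'etale maps $G_k$, from a fixed neighborhood of $B$ in $E$ to $X\setminus L$, such that $G_k=F_k\circ\gamma_k$ with $\gamma_k\to\Id$ near $C$ in $E$. Theorem \ref{th:split}, applied in $E$, gives $G_k\circ\beta_k=F_k\circ\alpha_k$ near $C$. These two maps define an \'etale map near $A\cup B$ in $E$. Its restriction to the zero section is the required immersion, since $F(\delta_k\alpha_k(p))\to f(p)$ near $A$.
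\end{proof}

\begin{proposition}\label{prop:extension}
Let $K\subset K'$ be compact $\Ocal(S)$-convex sets. Let $\ff$ be a formal immersion of $S$ into $X$ which is holomorphic near $K$ and satisfies $f(S\setminus\mathring K)\subset X\setminus L$. Then there is a homotopy $\ff_t$ from $\ff$, arbitrarily small on $K$, such that $f_t(S\setminus\mathring K)\subset X\setminus L$ for all $t$ and $\ff_1$ is holomorphic near $K'$.
\end{proposition}

\begin{proof}
We follow the induction in \cite[Sect.\ 4]{F04}. Choose a strongly plurisubharmonic Morse exhaustion function $\rho$ on $S$ such that $K\subset\{\rho<0\}$ and $\ff$ is holomorphic near $\{\rho\le0\}$. We may assume that $0$ is a regular value, and that the critical points lie on distinct levels and have quadratic normal form. A sublevel set containing $K'$ is reached by finitely many steps of two kinds.

{\em The noncritical case.} Let $A\subset A'$ be sublevel sets of a strongly plurisubharmonic function with no critical points between them. Then $A'$ is obtained from $A$ by attaching finitely many convex bumps disjoint from $K$; see \cite[Lemma 5.10.3]{Fbook}. Lemma \ref{lem:bump} gives an immersion $\tilde f$ near $A'$ which is close to $f$ near $A$ and satisfies $\tilde f(A'\setminus\mathring K)\subset X\setminus L$. Now $A\setminus\mathring K$ is a deformation retract of $A'\setminus\mathring K$. So a small homotopy from $\ff$ to $j\tilde f$ near $A$ extends to a homotopy near $A'$ which omits $L$ outside $\mathring K$. We cut it off outside $A'$.

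{\em The critical case.} Let $A$ be a sublevel set just below a critical level, and let $E$ be the totally real core disc attached to it. Include $E$ in a totally real submanifold $E'$ of real dimension $d$. Since $TS|_{E'}=TE'\otimes\C$, the restriction of $\ff$ is a formal totally real immersion of $E'$, and it is genuine near $A$. Gromov's h-principle for totally real immersions \cite[Sect.\ 2.4]{Gromov} deforms it to a genuine one. The deformation is fixed near $A$ and moves the underlying map arbitrarily little, so $L$ is still omitted.

Extend the new map smoothly to a neighborhood of $A\cup E$, so that it equals $f$ near $A$ and is $\bar\partial$-flat along $E'$. Its differential along $E$ is $\C$-linear and injective. By the Mergelyan theorem \cite[Theorem 3.8.1]{Fbook}, it can be approximated on $A\cup E$, together with its first derivatives, by holomorphic maps near $A\cup E$. These are immersions. Finally, \cite[Lemma 3.11.1]{Fbook} provides a strongly pseudoconvex neighborhood of $A\cup E$, contained in the domain of the new immersion, from which a sublevel set of $\rho$ above the critical level is reached by noncritical steps.
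\end{proof}

\section{The main lemma}\label{sec:mainlemma}

The results of this section hold for every Stein manifold $X$ of dimension $n>d$. Put $m=n-1$. The following lemma cuts a cap off the domain of an immersion. The new part of the boundary is mapped away from the axis $\{x=0\}$ of a chart, and points whose images lie outside a fixed box hardly move.

\begin{lemma}\label{lem:main}
Let $\zeta=(x,u)\colon X\to\C^m\times\C$ be a holomorphic map which takes an open set $O\subset X$ biholomorphically onto a bounded polydisc centered at $0$, all of whose radii are at least $10$. Put
\[
\mathcal B=\{y\in O:\|x(y)\|<7,\ |u(y)|<2\}.
\]
Let $K\subset S$ be a compact $\Ocal(S)$-convex set, let $\ell=\Re g$ with $g\in\Ocal(S)$, and put $K^+=K\cap\{\ell\ge0\}$. Assume that $f$ is a holomorphic immersion near $K$ with $f(K^+)\subset O\cap\{|u|<1\}$.

Then for every $\epsilon>0$ there are a compact $\Ocal(S)$-convex set $\wt K$ with
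\[
K\cap\{\ell\le0\}\subset\wt K\subset K\cap\{\ell<1\},
\]
a holomorphic immersion $\tilde f$ near $\wt K$, and a homotopy $\ff_t$ from $jf$ to $j\tilde f$ near $\wt K$, such that the following hold.
\begin{itemize}
\item[\rm(a)] For each $p\in\wt K$, either the path $\ff_t(p)$ has diameter less than $\epsilon$, or $p\in K^+$ and $f_t(p)\in\mathcal B$ for all $t$.
\item[\rm(b)] If $p\in b\wt K\setminus bK$, then $p\in K^+$, $\tilde f(p)\in O$ and $\|x(\tilde f(p))\|>1/3$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $c>0$ with $c\sup_O\|x\|<1/4$, and set
\[
T=K\cap\{\ell\le1-c\},\qquad Q=K\cap\{\ell\ge1-c/2\}.
\]
These sets are disjoint, and their union is $\Ocal(S)$-convex. The homotopy will be arbitrarily small on $T$.

\smallskip
{\em Step 1: A displacement in the direction of $u$.}
Let $W$ be a Stein Runge neighborhood of $K$ on which $f$ is an immersion. Apply Lemma \ref{lem:projection} to $(x\circ f,f)\colon W\to\C^{m+N}$. It gives a holomorphic map $\hat x\colon X\to\C^m$, as close as we like to $x$ on compact sets, such that $\psi=\hat x\circ f$ has discrete fibres.

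The set $O$ is a component of the preimage of a polydisc under $\zeta$, so it is Runge in $X$. The vector fields annihilating $\hat x$ form a coherent sheaf. Hence there is a holomorphic vector field $\xi$ on $X$, with $d\hat x(\xi)=0$, which is as close as we like to $\partial/\partial u$ on a given compact subset of $O$. Denote its local flow by $\phi_t$.

Lemma \ref{lem:admissible} gives a function $h\in\Ocal(W)$ which is close to $0$ near $T$, is close to $5$ on $Q$, and satisfies $dh=0$ on $\ker d\psi$. The set $K'=K\cap\{|h|\le4\}$ is $\Ocal(S)$-convex, contains $T$ and misses $Q$. Define
\[
f'(p)=\phi_{h(p)}(f(p))\quad\text{near }K'.
\]
The flow exists near $T$ because $h$ is small there. It exists near $K'\cap K^+$ because it stays in $O$, and on this set
\begin{equation}\label{eq:fprime}
\zeta\circ f'\ \text{ is as close as we like to }\ (x\circ f,\ u\circ f+h).
\end{equation}
In particular we may assume that $|u\circ f'|<1$ on $T\cap K^+$.

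The map $f'$ is an immersion. Indeed, $df'(v)=0$ means that $df(v)+dh(v)\xi=0$. Applying $d\hat x$ gives $d\psi(v)=0$. Hence $dh(v)=0$, so $df(v)=0$ and $v=0$. Replacing $h$ by $th$, $t\in[0,1]$, we obtain a regular homotopy from $f$ to $f'$.

By Lemma \ref{lem:projection}, after composing $\zeta$ with a linear map close to the identity we may assume that
\begin{equation}\label{eq:discrete}
(x_2,\ldots,x_m,u)\circ f'\ \text{ has discrete fibres near }K'\cap K^+.
\end{equation}
The estimates below leave enough room for this small change of coordinates.

\smallskip
{\em Step 2: Turning it into a displacement in the variables $x$.}
Consider the following automorphisms of $\C^m$ and of $\C^n$:
\begin{gather*}
\theta_k(x)=\bigl(x_1+(x_2/5)^k,\ \ldots,\ x_{m-1}+(x_m/5)^k,\ x_m\bigr),\\
\Theta_{k,t}(x,u)=\bigl(\theta_k^{-1}(\theta_k(x)+tu^{k'}e_m),\ u\bigr),\qquad t\in[0,1].
\end{gather*}
Here $e_m$ is the last basis vector. We let $k'=k'(k)\ge k$ grow so fast that $\Theta_{k,t}\to\Id$ on $\C^m\times\{|u|<1\}$, uniformly in $t$. Write $\Theta_k=\Theta_{k,1}$.

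The sets $A=K'\cap\{\ell\le1/2\}$ and $B=K'\cap\{\ell\ge0\}$ form a Cartan pair with $A\subset T$, and $|u\circ f'|<1$ on $A\cap B$. Apply Theorem \ref{th:split} in $S\times X$ to the graphs of $f'$ over $A$ and $B$, and to the maps $(p,y)\mapsto(p,\zeta^{-1}\Theta_k\zeta(y))$. Restrict the resulting maps to the graph and take their $X$-components. We obtain holomorphic maps $a_k\to f'$ near $A$ and $b_k\to f'$ near $B$ such that
\[
\zeta\circ a_k=\Theta_k\circ\zeta\circ b_k\quad\text{near }A\cap B.
\]
For large $k$, the map $\Phi_k=\Theta_k\circ\zeta\circ b_k$ is an immersion of a neighborhood of $B$ into $\C^n$, and $\Phi_k\to\zeta\circ f'$ near $B\cap T$. Let $\Xi_k$ denote its first $m$ components.

On $A\cap B$ we have $\ell+c\|\Xi_k\|<3/4$. Hence the function $v$ which equals $3/4$ near $A$ and $\max\{3/4,\ \ell+c\|\Xi_k\|\}$ near $B$ is well defined, continuous and plurisubharmonic near $K'$. The set
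\[
K''=K'\cap\{v\le1\}
\]
is therefore $\Ocal(S)$-convex, and it contains $A$. On $E=K''\cap\{\ell\ge1-c\}$ we have $\|\Xi_k\|\le1$.

In the next computation, $x_j$ and $u$ stand for the functions $x_j\circ b_k$ and $u\circ b_k$. They are bounded on $B$ independently of $k$. With $y=\theta_k\circ\Xi_k$ we have $\|y\|\le2$ on $E$, and
\begin{equation}\label{eq:chain}
(x_{j+1}/5)^k=y_j-x_j\quad(1\le j<m),\qquad u^{k'}=y_m-x_m.
\end{equation}
It follows that, for large $k$,
\begin{equation}\label{eq:bounds}
|x_2|,\ldots,|x_m|<6\quad\text{and}\quad|u|<3/2\qquad\text{on }E.
\end{equation}
Put $E^*=E\cap\{|x_1|\ge6\}$. This set misses $T$, because on $E\cap T$ the function $x_1$ is close to the first component of $\Xi_k$, so that $|x_1|<2$ there.

\smallskip
{\em Claim.} For large $k$, no connected component of $K''$ meets both $T$ and $E^*$.

\smallskip
Suppose that this fails for infinitely many $k$. We use twice the boundary bumping theorem: each component of a proper closed subset of a continuum meets the relative boundary of that subset. The relative boundary of $E$ in $K''$ lies in $T$. So $E$ contains a continuum on which $|x_1|$ takes a value $\ge6$ and a value $<2$. This continuum contains a point at which $x_1=w$ with $|w|=5$. It also contains a subcontinuum $\Gamma_k$ through this point on which $|x_1-w|\le1$, with equality somewhere.

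On $\Gamma_k$ we have $|x_1|\ge4$. By \eqref{eq:chain} it follows successively that $|x_j|\ge5$ for $j\ge2$. Thus $|y_j/x_j|\le1/2$ on $\Gamma_k$ for all $j$. The function $x_1$ has a continuous logarithm on $\Gamma_k$ whose oscillation is bounded independently of $k$. The same is then true of $y_1-x_1=-x_1(1-y_1/x_1)$. Since $\Gamma_k$ is connected, \eqref{eq:chain} shows that $x_2$ has a continuous logarithm with oscillation $O(1/k)$. Continuing in this way, we see that the oscillations of $x_2,\ldots,x_m,u$ on $\Gamma_k$ all tend to zero.

A Hausdorff limit of a subsequence of the $\Gamma_k$ is therefore a continuum in $B$ on which $(x_2,\ldots,x_m,u)\circ f'$ is constant while $x_1\circ f'$ is not. This contradicts \eqref{eq:discrete} and proves the claim.

\smallskip
{\em Step 3: Conclusion.}
Fix a large $k$. By the claim, the compact space $K''$ has an open and closed subset $\wt K$ which contains $K''\cap T$ and misses $E^*$. This set is $\Ocal(S)$-convex and satisfies the required inclusions. Define $\tilde f=a_k$ near $A$ and $\tilde f=\zeta^{-1}\circ\Phi_k$ near $\wt K\cap B$. The second formula makes sense: on $T\cap B$ the map $\Phi_k$ is close to $\zeta\circ f'$, and on $E$ we have $\|\Xi_k\|\le1$ and \eqref{eq:bounds}. Thus $\tilde f$ is a holomorphic immersion near $\wt K$.

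To construct the homotopy, we first pass from $jf$ to $jf'$ as in Step 1. Near $A$ we continue to $ja_k$ by a small homotopy. Near $\wt K\cap B$ we continue to $jb_k$ by a small homotopy, and then use the formal immersions given in the chart $\zeta$ by
\[
\bigl((1-t)\,\zeta\circ b_k+t\,\Phi_k,\ \ d(\Theta_{k,t}\circ\zeta\circ b_k)\bigr).
\]
Near $A\cap B$ the two homotopies are arbitrarily small and have the same ends, so a cut-off function patches them together. The result is arbitrarily small on $\wt K\cap T$.

If $p\in\wt K\setminus T$, then $p\in E\setminus E^*$. By \eqref{eq:bounds}, both $\zeta(b_k(p))$ and $\Phi_k(p)$ lie in $\{\|x\|<6,\ |u|<3/2\}$. Together with \eqref{eq:fprime} and $|u(f(p))|<1$, this shows that the whole path $f_t(p)$ lies in $\mathcal B$. This proves (a).

Let $p\in b\wt K\setminus bK$. Then $|h(p)|=4$ or $v(p)=1$. In the first case $p\notin T$, so $p\in E$, and \eqref{eq:fprime} contradicts the bound $|u|<3/2$ in \eqref{eq:bounds}. Hence $p\in B$ and $\ell(p)+c\|\Xi_k(p)\|=1$. As $p\notin Q$, we get $\|\Xi_k(p)\|>1/2$. This proves (b).
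\end{proof}

We now apply Lemma \ref{lem:main} to many small caps. The exhaustion function of $X$ is allowed to depend on the point of $S$.

\begin{lemma}\label{lem:push}
Let $K\subset S$ be a compact $\Ocal(S)$-convex set and $P$ a compact neighborhood of $bK$. Let $\Sigma(p,\cdot)$, $p\in P$, be smooth strongly plurisubharmonic functions on $X$ which, together with all their derivatives, depend continuously on $p$. Assume that, for some numbers $b<c$, the set
\[
\mathcal C=\{(p,y)\in P\times X: b\le\Sigma(p,y)\le c\}
\]
is compact and $d_y\Sigma\ne0$ on $\mathcal C$. Let $\ff$ be a formal immersion of $S$ which is holomorphic near $K$ and satisfies $\Sigma(p,f(p))>b$ on $P$.

Then for every $c'<c$ there are a compact $\Ocal(S)$-convex set $\wt K$, with $K\subset\wt K\subset K\cup\mathring P$, and a homotopy $\ff_t$ from $\ff$ with the following properties. It is fixed outside $K\cup P$ and arbitrarily small on $K$, the formal immersion $\ff_1$ is holomorphic near $\wt K$, and
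\[
\Sigma(p,f_t(p))>b\ \text{ on }P\times[0,1],\qquad \Sigma(p,f_1(p))>c'\ \text{ on }b\wt K.
\]
\end{lemma}

\begin{proof}
Let $a_0=\min_{p\in bK}\Sigma(p,f(p))$. We shall find a number $\gamma>0$, depending only on $d$, $\Sigma$, $b$ and $c$, such that for every $\epsilon>0$ the conclusion holds with $c'$ replaced by $\min\{a_0+\gamma,c\}-\epsilon$. Finitely many repetitions then prove the lemma.

\smallskip
{\em Charts.} For $(q,y)\in\mathcal C$, the orthogonal projection of $z-y$ to $T_yX$ is a holomorphic chart on $X$ near $y$. Let $u=u_{q,y}$ be the Levi polynomial of $\Sigma(q,\cdot)$ in this chart, normalized so that $\Sigma(q,z)-\Sigma(q,y)-\Re u(z)$ equals the Levi form up to terms of higher order. It is a quadratic polynomial on $\C^N$ which depends continuously on $(q,y)$, and $du\ne0$ on $T_yX$. Let $x$ be the orthogonal projection of $z-y$ to $T_yX\cap\ker du_y$, written in unitary coordinates.

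By compactness there are constants $R>0$ and $C\ge1$ such that $\zeta=(x,u)$ maps an open set $O\supset X\cap\{|z-y|<R/C\}$ biholomorphically onto $R\D^n$, and on $O$ we have
\begin{equation}\label{eq:levi}
\begin{gathered}
C^{-1}|z-y|\le\|\zeta(z)\|\le C|z-y|,\\
\Sigma(q,z)\ge\Sigma(q,y)-|u(z)|+C^{-1}|z-y|^2.
\end{gathered}
\end{equation}
Set
\[
\mu=8^{2d},\qquad\lambda_1=\frac{R}{10C^2},\qquad\lambda_{i+1}=\frac{\lambda_i}{32C^2},\qquad\gamma=\frac{\lambda_\mu^2}{16C^3}.
\]

\smallskip
{\em Caps.} Embed $S$ properly in a Euclidean space so that $D=\{p\in S:|p|\le1\}$ is a small neighborhood of $K$. This is achieved by rescaling any proper embedding and adding, as further components, high powers of functions that separate $K$ from the points outside a given neighborhood of it. We take $D$ so small that $\ff$ is holomorphic near $D$, that $D\setminus\mathring K\subset\mathring P$, and that $\Sigma(p,f(p))>\max\{b,a_0-\epsilon/2\}$ on $D\setminus\mathring K$.

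For small $s>0$ choose a maximal $s$-separated set $\{q_a\}\subset bD$, and put
\[
\ell_a(p)=2+2s^{-2}\bigl(\Re\langle p,q_a\rangle-1\bigr),\qquad D^a=D\cap\{\ell_a\ge0\}.
\]
On $D$ we have $\ell_a(p)\le2-s^{-2}|p-q_a|^2$, with equality on $bD$. So the cap $D^a$ lies within distance $\sqrt2\,s$ of $q_a$ and misses $K$, while the sets $\{\ell_a\ge1\}$ cover $bD$. Comparing volumes in $S$, we see that for small $s$ fewer than $\mu$ of the points $q_a$ lie within distance $3s$ of a given one. Hence the caps can be colored with $\mu$ colors so that caps of the same color are disjoint.

Put $y_a=f(q_a)$. Call $a$ {\em active} if $\Sigma(q_a,y_a)\le c$, and in this case let $(x_a,u_a)$ be the chart associated with $(q_a,y_a)$. By uniform continuity there are numbers $\eta=\eta(s)\to0$ with the following properties. For active $a$, we have $|f-y_a|<\eta$ and $|u_a\circ f|<\eta$ on $D^a$. If two active caps $D^a$ and $D^{a'}$ intersect, then $|u_a-u_{a'}|<\eta$ on the $R$-neighborhood of $f(D)$. We choose $s$ so small that $4^\mu\eta$ is much smaller than $\lambda_\mu/C$.

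\smallskip
{\em Induction on the colors.} We construct $\Ocal(S)$-convex sets $D=D_0\supset D_1\supset\cdots\supset D_\mu\supset K$ and holomorphic immersions $f^i$ near $D_i$, with $f^0=f$. Each $jf^i$ will be joined to $jf$ near $D_i$ by a homotopy $\ff_t$, arbitrarily small outside the active caps, such that:
\begin{itemize}
\item[$(1_i)$] if $a$ is active and $p\in D_i\cap D^a$, then $|f_t(p)-y_a|<R/C$ and $|u_a(f_t(p))|<4^i\eta$ for all $t$;
\item[$(2_i)$] every $p\in bD_i\setminus bD$ lies in an active cap and satisfies $|f^i(p)-f(p)|>\lambda_i/(4C)$;
\item[$(3_i)$] $\ell_a<1$ on $D_i$ for every active $a$ of color at most $i$.
\end{itemize}
For $i=0$, condition $(1_0)$ holds and the other two are void.

To pass from $i$ to $i+1$, apply Lemma \ref{lem:main} in turn to the active caps of color $i+1$, using the functions $\ell_a$ and the rescaled charts
\[
\bigl(x_a/\lambda_{i+1},\ u_a/(4^i\eta)\bigr).
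\]
The hypothesis of the lemma holds by $(1_i)$. It is not disturbed by the other caps of this color, since they are disjoint from $D^a$ and we take the errors in the lemma very small. Condition $(3_{i+1})$ is clear.

The box $\mathcal B$ of the rescaled chart lies within distance $7C\lambda_{i+1}$ of $y_a$, and $|u_a|<2\cdot4^i\eta$ on it. If $a'$ is active and $D^{a'}$ meets $D^a$, then on this box we have
\[
|z-y_{a'}|<7C\lambda_1+2\eta<R/C,\qquad |u_{a'}|<2\cdot4^i\eta+\eta<4^{i+1}\eta.
\]
So part (a) of the lemma gives $(1_{i+1})$.

To verify $(2_{i+1})$, consider first a boundary point created at the present stage. By part (b) and \eqref{eq:levi}, its image has distance more than $\lambda_{i+1}/(3C)$ from $y_a$, which suffices. Next, a point $p\in bD_i\setminus bD$ satisfies $|f^i(p)-f(p)|>8C\lambda_{i+1}$ by $(2_i)$. So $f^i(p)$ is not in the box of a cap of color $i+1$ containing $p$, and by part (a) it moves arbitrarily little. This completes the induction.

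\smallskip
{\em The gain.} Put $\wt K=D_\mu$. By $(1_\mu)$ and \eqref{eq:levi}, at the points of $\wt K$ in an active cap we have
\begin{equation}\label{eq:gain}
\Sigma(p,f_t(p))\ge\Sigma(p,f(p))+C^{-1}|f_t(p)-f(p)|^2-o(1)\qquad(s\to0),
\end{equation}
uniformly in $p$ and $t$. At the other points the homotopy is arbitrarily small. For small $s$ we thus have $\Sigma(p,f_t(p))>b$ on $\wt K\cap P$.

If $p\in b\wt K\setminus bD$, then $(2_\mu)$ and \eqref{eq:gain} give $\Sigma(p,f^\mu(p))>a_0+\gamma-\epsilon$. If $p\in b\wt K\cap bD$, then by $(3_\mu)$ the point $p$ lies in a cap which is not active. Hence $\Sigma(p,f(p))>c-o(1)$, and so $\Sigma(p,f^\mu(p))>c-\epsilon$. It remains to cut off the homotopy in a small neighborhood of $\wt K$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The sets $K$ and $L$ may be empty. Choose a strongly plurisubharmonic Morse exhaustion function $\sigma$ on $X$ which is negative on $L$ and positive on $f(K)$. Choose regular values $0=c_0<c_1<\cdots$ tending to infinity, and put $L_j=\{\sigma\le c_j\}$. We use the sets $\Lambda$ and $\Lambda_c$ from Sect.\ \ref{sec:prelim}.

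Let $K_0$ be a small neighborhood of $K$ which is a regular sublevel set of a strongly plurisubharmonic Morse exhaustion function on $S$. Up to homotopy, $S$ is obtained from $K_0$ by attaching cells of dimension at most $d\le n-1$. The pair $(X,X\setminus L_0)$ is $(n-1)$-connected. After a homotopy fixed near $K_0$ we may therefore assume that $f(S)\subset X\setminus L_0$.

We construct compact $\Ocal(S)$-convex sets $K_j\subset\mathring K_{j+1}$ exhausting $S$, and formal immersions $\ff^j$ with $\ff^0=\ff$. Writing $S_j=S\setminus\mathring K_j$, we require the following.
\begin{itemize}
\item[$(\mathrm a_j)$] $\ff^j$ is holomorphic near $K_j$, and for $j\ge1$ it has normal crossings on $K_j$.
\item[$(\mathrm b_j)$] $f^j(S_j)\subset X\setminus L_j$, and $f^j|_{S_j}$ is homotopic within $X\setminus L_j$ to a map which omits $\Lambda$.
\item[$(\mathrm c_j)$] For $j\ge1$, $f^j(S_{j-1})\subset X\setminus L_{j-1}$, and $\ff^{j-1}$ is joined to $\ff^j$ by a homotopy which is as small as we like on $K_{j-1}$.
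\end{itemize}
To check $(\mathrm b_0)$, recall that $S$ has the homotopy type of a countable complex of dimension at most $d$. As $d+n<2n$, a generic map from this complex to $X\setminus L_0$ misses the countably many stable manifolds of $\sigma$.

Assume that $\ff^j$ has been constructed. To simplify the notation, we denote it and its successive modifications by $\ff$.

\smallskip
{\em Step 1: Enlarging the domain.}
Choose a compact $\Ocal(S)$-convex set $K'$ whose interior contains $K_j$ and the $j$-th term of a fixed exhaustion of $S$. By Proposition \ref{prop:extension} we may assume that $\ff$ is holomorphic near $K'$. The homotopy in that proposition keeps the image of $S_j$ outside $L_j$, so $(\mathrm b_j)$ still holds.

By $(\mathrm b_j)$ and \eqref{eq:retraction}, $f|_{S_j}$ is homotopic in $X\setminus L_j$ to a map
\[
e\colon S_j\to X\setminus(L_{j+1}\cup\Lambda).
\]
We use this homotopy, with a cut-off, to change $\ff$ outside a neighborhood of $K'$. In this way we arrange that a homotopy $e_t\colon S_j\to X\setminus L_j$ from $e_0=e$ to $e_1=f|_{S_j}$ is stationary outside a compact set. It then omits $L'=\{\sigma\le a\}$ for some regular value $a\in(c_j,c_{j+1})$.

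\smallskip
{\em Step 2: Choosing the exhaustion functions.}
Apply Lemma \ref{lem:move} on a compact neighborhood, in $S_j$, of the support of the homotopy $e_t$, and cut off in the time variable. We obtain a continuous family $\alpha_{p,t}\in\Aut(X)$, for $p\in S_j$ and $t\in[0,1]$, which equals the identity for $t=0$ and for $p$ outside a compact set. Writing $\alpha_p=\alpha_{p,1}$, we have
\begin{equation}\label{eq:alpha}
\alpha_p(e(p))=f(p),\qquad\alpha_p^{-1}(L_j)\subset L'.
\end{equation}
Next choose a regular value $c>a$ of $\sigma$ so large that
\begin{equation}\label{eq:c}
\alpha_{p,t}^{-1}(L_{j+1})\subset\{\sigma<c\}\quad\text{for all $p$ and $t$}.
\end{equation}
The map $e$ omits the compact set $Z=L'\cup\Lambda_c$. It is important here that $e$ omits all of $\Lambda$, because $c$ was chosen after the automorphisms.

Let $P\subset S\setminus K_j$ be a compact neighborhood of $bK'$. Theorem \ref{th:CE}, with $U=\{\sigma<c\}\setminus e(P)$, gives a function $\tau$ and a number $b$. Put
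\[
\Sigma(p,y)=\tau(\alpha_p^{-1}(y)),\qquad p\in P,\ y\in X.
\]
By \eqref{eq:alpha} we have $\Sigma(p,f(p))=\tau(e(p))>b$ on $P$. Let $c^*$ be the value of $\tau$ on $\{\sigma=c\}$. By the maximum principle, $\{\tau>c^*\}=\{\sigma>c\}$. Moreover, $\tau$ has no critical values in $[b,c^*+\delta]$ for small $\delta>0$.

\smallskip
{\em Step 3: Pushing the boundary.}
Apply Lemma \ref{lem:push} to $K'$, $P$ and $\Sigma$, with the levels $b<c^*+\delta$ and with $c'=c^*$. It gives an $\Ocal(S)$-convex set $K_{j+1}\supset K'$ and a homotopy $\ff_t$ such that $\ff_1$ is holomorphic near $K_{j+1}$. Define
\[
w_t(p)=\alpha_p^{-1}(f_t(p)),\qquad p\in S_j.
\]
Then $w_0=e$ and $\sigma\circ w_1>c$ on $bK_{j+1}$. The homotopy $w_t$ omits $Z$. On $P$ this holds because $\tau\circ w_t>b$, on $K'\cap S_j$ because the homotopy is small, and elsewhere because it is stationary.

Let $w$ be the map which equals $w_1$ on $K_{j+1}\cap S_j$ and $r_c\circ w_1$ on $S_{j+1}$. The deformation from $w_1$ to $w$ given by \eqref{eq:retraction} is stationary near $K_{j+1}\cap S_j$ and takes place in $X\setminus Z$. Applying $\alpha_p$ to it and lifting, we deform $\ff_1$ to a formal immersion $\ff^{j+1}$ with
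\[
f^{j+1}(p)=\alpha_p(w(p)),\qquad p\in S_j.
\]
Since $w$ omits $L'$, \eqref{eq:alpha} shows that $f^{j+1}(S_j)\subset X\setminus L_j$. Thus $(\mathrm c_{j+1})$ holds.

On $S_{j+1}$ we have $\sigma\circ w\ge c$. By \eqref{eq:c}, the homotopy $\alpha_{p,t}(w(p))$ joins $w$ to $f^{j+1}$ within $X\setminus L_{j+1}$. The homotopy $r_c\circ w_t$ joins $r_c\circ e$ to $w$ within $\{\sigma\ge c\}\subset X\setminus L_{j+1}$, and $r_c\circ e$ omits $\Lambda$. This proves $(\mathrm b_{j+1})$.

Finally, we make a small holomorphic perturbation near $K_{j+1}$ to obtain normal crossings on $K_{j+1}$. For this, compose $f^{j+1}$ with the flows of finitely many complete vector fields that span $TX$ along $f^{j+1}(K_{j+1})$, the times being small holomorphic functions on $S$. These functions can take arbitrary small values at any $n+1$ points. Moreover, pairs of distinct points of $K_{j+1}$ with the same image stay away from the diagonal, because the map is an immersion. The parametric transversality theorem therefore applies. The perturbation does not affect $(\mathrm b_{j+1})$ or $(\mathrm c_{j+1})$, and the induction is complete.

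\smallskip
Being an immersion with normal crossings on a compact set is an open condition. So is the condition that $K_{j+1}\setminus\mathring K_j$ be mapped into $X\setminus L_j$. If the homotopies in $(\mathrm c_j)$ are small enough, then $f^j$ converges to a holomorphic immersion $F\colon S\to X$ with normal crossings which is close to $f$ on $K_0$ and satisfies
\[
F(K_0)\subset X\setminus L_0,\qquad F(K_{j+1}\setminus\mathring K_j)\subset X\setminus L_j\quad(j\ge0).
\]
Thus $F$ is proper and omits $L$. The concatenation of the homotopies converges locally uniformly, and it joins $\ff$ to $jF$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The condition in (a) says that $f$ underlies a formal immersion. It is invariant under homotopy, so it is necessary, and it is sufficient by Theorem \ref{th:main}.

For (b), note that the space of injective linear maps $\C^d\to\C^n$ is $2(n-d)$-connected, and that $S$ has the homotopy type of a complex of dimension at most $d$. By obstruction theory, an injective bundle map $TS\to f^*TX$ exists whenever $d\le2(n-d)+1$. This inequality is equivalent to $n\ge\left[\frac{3d}{2}\right]$.
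\end{proof}

\end{document}
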